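\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cY}{\check Y}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\title{\bf Open Spring Theory Beyond the\\ Displaced Corners Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open spring theory describes the one loop anomalous dimensions of excited giant gravitons by
harmonic oscillators, but it neglects terms as large as the spacing of its levels. In this note we
compute these terms for any number of AdS giants joined by any Gauss graph, and bound the
remainder using the untruncated dilatation operator of the $su(2)$ sector. At fixed $N$ and large
charge we obtain a closed formula that gives all but a vanishing fraction of the anomalous
dimensions with an error that tends to zero. At large $N$, for giants with momentum of order $N$
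and below a threshold for making long strings, there is one further term. It is an explicit algebraic
function of the positions of the giants, and it makes the springs anharmonic.
\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Mal} identifies the excitation energies of giant gravitons with
anomalous dimensions in ${\cal N}=4$ super Yang-Mills theory. In the $su(2)$ sector the relevant
operators are built from $n\sim N$ fields $Z$ and $m\ll n$ fields $Y$, and planar diagrams do not
capture their mixing \cite{BBNS,CJR}. In the displaced corners approximation
\cite{Carlson,GGO,Coset} a state of $p$ giants is labeled by a Young diagram with $p$ long rows
(AdS giants) or columns (sphere giants), and by a Gauss graph whose edges are open strings.
De Mello Koch, Kemp and Smith \cite{Spring} diagonalized the resulting operator. They found
decoupled oscillators, with frequencies given by the Laplacian of the graph. This open spring
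theory has since been derived from collective coordinates \cite{Ber} and coherent states
\cite{BW}, and extended to higher loops and larger sectors
\cite{TwoLoop,Graham,Emergent,Suzuki}.

The approximation does not resolve the levels that it predicts. Typical energies are of order $N$
and terms of relative size $1/N$ are dropped, while the level spacing is of order one. In addition,
mixing with diagrams that have more than $p$ rows is discarded, and the approximation fails where
two rows have similar length \cite{Suzuki}. Corrections of relative order $m/n$ were considered in
\cite{Ali}, where a two loop contribution was computed within the same approximation. Algebraic
properties of the exact finite $N$ operator are studied in \cite{PRS}. As far as we know, the one
loop terms of order one have not been determined for a general graph.

We determine them here for AdS giants, with $m$ fixed. Let the Gauss graph $G$ have $n_{ij}$ edges
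directed from giant $i$ to giant $j$. Edges with $i=j$ are called loops. Define
\begin{equation}\label{LC}
\nu_i=\sum_{j\ne i}n_{ij},\qquad L_{ii}=2\nu_i,\qquad L_{ij}=-n_{ij}-n_{ji}\ \ (i\ne j),\qquad
C_G=\sum_i\nu_i^2-\sum_{i\ne j}n_{ij}^2\, .
\end{equation}
There are two main results.

The first holds at any fixed $N$, for $n\to\infty$. All but a vanishing fraction of the one loop
anomalous dimensions, in units of $g_{YM}^2/8\pi^2$, are given up to $o(1)$ by
\begin{equation}\label{levels}
E=\sum_{a=1}^N\omega_a(k_a+l_a)+C_G\, .
\end{equation}
Here $G$ has $N$ vertices and $\omega_a$ are the eigenvalues of $L$. The non-negative integers $k_a$
add up to $n+N(N-1)/2$, and the $l_a$ add up to the number of loops. Section \ref{sec:N} gives the
multiplicities and eigenvectors. The terms $\omega_ak_a$ are those of \cite{Spring}. The terms
$\omega_al_a$ and $C_G$ are the corrections. We also find that the doubling of all frequencies
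proposed in \cite{Spring} holds for two giants but not in general.

The second result holds for fixed $p$, with $N\to\infty$ and momenta of order $N$. Wave packets
of giants follow the motion of the springs, and we obtain their complete Hamiltonian at order
$N^0$. Besides the corrections in (\ref{levels}) it contains the term (\ref{Sigma}), which comes
from two strings joining virtually into a longer one. Because of this term the levels are not
equally spaced.

Both results follow from an exact expression for the dilatation operator in terms of eigenvalues of
$Z$, derived in section \ref{sec:D}. The wave packets of section \ref{sec:packets} extend the gauge
averaged coherent states of \cite{BW,HW}. Their propagation, in section \ref{sec:p}, adapts the
standard semiclassical method \cite{Hepp}, and the long strings that appear there are Cuntz
chains of the type introduced in \cite{BCV}. Sections \ref{sec:2} and \ref{sec:N} extract the
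spectrum.

\section{Nonplanar Dilatation Operator}\label{sec:D}

An operator is a $U(N)$ invariant polynomial $f(Z,Y)$ of degree $m$ in $Y$. The free two point
function is $\langle f,f'\rangle=\int d\mu\,\bar ff'$, where $d\mu$ makes each matrix entry a
standard complex Gaussian. We use this inner product for every space of polynomials below. The
adjoint of multiplication by a variable is the derivative with respect to it. Write
$\cY_{ab}=\partial/\partial Y_{ab}$ and $(\partial_Z)_{ab}=\partial/\partial Z_{ba}$. The one loop
anomalous dimensions are the eigenvalues of $g_{YM}^2D/8\pi^2$, with \cite{BKS}
\begin{equation}\label{D}
D=\sum_{a,b}[Z,Y]_{ab}\big([Z,Y]_{ab}\big)^\dagger
=\sum_{a,b,c}[Z,Y]_{ab}\Big(\cY_{cb}(\partial_Z)_{ca}-\cY_{ac}(\partial_Z)_{bc}\Big).
\end{equation}

\head{Reduction to Eigenvalues}
Fix $p\le N$ and restrict to $Z={\rm diag}(z_1,\dots,z_p)\oplus S$, where $S$ is a matrix of size
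$N-p$. Indices $i,j,k,l\le p$ label giants. The remaining index values form the \emph{sea}, and
$a,b,c,d$ run over all $N$ values. Put $\chi_{ab}=1$ if $a,b$ lie in different ones of these $p+1$
blocks, and $\chi_{ab}=0$ otherwise. With $z_{ab}=z_a-z_b$, define
\begin{equation}
\hat f(z,S,Y)={\cal J}(z,S)\,f(z\oplus S,Y),\qquad
{\cal J}=\prod_{i<j}z_{ij}\prod_i\det(z_i-S)\, .
\end{equation}
We claim that, for all $N$ and $p$,
\begin{equation}\label{radial}
\widehat{Df}=(D_\parallel+V)\hat f\, .
\end{equation}
The operator $D_\parallel$ is (\ref{D}) with only the block diagonal entries of $Z$ and $\partial_Z$
kept. When $S$ is diagonal, with entries $z_{p+1},\dots,z_N$,
\begin{align}
V={}&\sum_{a,b,c,d}\chi_{bc}\,\frac{z_a+z_d-2z_b}{z_{bc}}\;Y_{ab}Y_{bd}\cY_{ac}\cY_{cd}\nonumber\\
&+\frac12\sum_{a,b,c,d}\Big[\chi_{ac}\Big(1-\frac{z_{bd}}{z_{ac}}\Big)
+\chi_{bd}\Big(1-\frac{z_{ac}}{z_{bd}}\Big)\Big]Y_{ab}Y_{cd}\cY_{ad}\cY_{cb}\, .\label{V}
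\end{align}
For general $S$, a function of $z_a$ with $a$ in the sea means the same function of the matrix $S$,
inserted in the contraction of that index. We call the two sums the path term and the exchange term.

Both sides of (\ref{radial}) are covariant under $GL(N-p)$, so it is enough to prove it for diagonal
$S$. There gauge invariance of $f$ reads
$$
z_{ca}(\partial_Z)_{ca}f=-J_{ca}f,\qquad J_{ca}=\sum_d\big(Y_{cd}\cY_{ad}-Y_{da}\cY_{dc}\big)\, .
$$
This eliminates the derivatives outside the blocks from (\ref{D}), and gives
$$
D=D_\parallel+\sum_{a,b,c}z_{ab}Y_{ab}\Big(\frac{\chi_{ac}}{z_{ac}}\cY_{cb}J_{ca}
+\frac{\chi_{bc}}{z_{bc}}\cY_{ac}J_{bc}\Big).
$$
Move all $\cY$ to the right. The commutators produce
$$
\sum_{a,b}z_{ab}Y_{ab}\cY_{ab}\sum_c\Big(\frac{\chi_{ac}}{z_{ac}}-\frac{\chi_{bc}}{z_{bc}}\Big)
={\cal J}^{-1}D_\parallel{\cal J}-D_\parallel\, ,
$$
which is absorbed by passing from $f$ to $\hat f$. Four quartic terms remain. After relabeling, two
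are multiples of $\chi_{bc}Y_{ab}Y_{bd}\cY_{ac}\cY_{cd}$, with coefficients $z_{ab}/z_{bc}$ and
$-z_{bd}/z_{bc}$. The other two are multiples of $Y_{ab}Y_{cd}\cY_{ad}\cY_{cb}$, with coefficients
$\chi_{ac}z_{ab}/z_{ac}$ and $-\chi_{bd}z_{ab}/z_{bd}$. Symmetrizing the last two under
$(a,b)\leftrightarrow(c,d)$ gives (\ref{V}).

As a check take $p=N$ and the Konishi operator $\Tr[Z,Y]^2$. The coefficient of $Y_{ij}Y_{ji}$ is
multiplied by $12-2\sum_{k\ne i,j}z_{ij}^2/(z_{ik}z_{jk})$ under $D_\parallel$, and by
$\sum_{k\ne i,j}\big(6+2z_{ij}^2/(z_{ik}z_{jk})\big)$ under $V$. The total is the known value $6N$.

\head{Gauss Graphs}
A monomial $\prod_{i,j}Y_{ij}^{n_{ij}}$ is invariant under $U(1)^p$ exactly when as many edges enter
each vertex as leave it. These monomials are the Gauss graphs. On them
$$
D_\parallel=\sum_{i,j}n_{ij}z_{ij}(\partial_{z_i}-\partial_{z_j})=z\cdot L\partial_z\, ,
$$
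which is the open spring Hamiltonian.

Consider the terms of $V$ with all four indices on giants, and ask which of them leave $L$
unchanged. In the path term, if $b\notin\{a,d\}$ then one of the two paths has edges joining $b$ to
other vertices and the other has none. The same applies to $c$. So we need $\{b,c\}=\{a,d\}$, and
then the coefficient is $-1$. These terms move a loop along an edge. In the exchange term, if
$a\ne c$ and $b\ne d$ then neither created edge agrees with either annihilated edge, even as an
undirected edge, and not all four are loops. So we need $a=c$ or $b=d$, and then the term is
diagonal with coefficient $1/2$. With $m_i=\nu_i+n_{ii}$, the part of $V$ that preserves $L$ is
therefore
\begin{equation}\label{W}
W=\sum_im_i^2-\sum_{i,j}n_{ij}^2-\sum_{i\ne j}n_{ij}\big(Y_{ii}\cY_{jj}+Y_{jj}\cY_{ii}\big)
=C_G+\sum_{i,j}L_{ij}Y_{ii}\cY_{jj}\, .
\end{equation}
It is Hermitian and independent of $z$. It preserves the space ${\cal E}_G$ spanned by the graphs
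with $m$ edges that have the same $n_{ij}$, $i\ne j$, as $G$. Hopping of loops is known in the
$su(3)$ sector \cite{Graham,Emergent}. Here it makes the leading terms symmetric between $z_i$ and
$Y_{ii}$, as the $su(2)$ symmetry requires.

\section{Giant Graviton Wave Packets}\label{sec:packets}

Let $\theta(x,S,Y)$ be a polynomial, with $x\in{\mathbb C}^p$, that has degree $m$ in $Y$ and is
invariant under $U(1)^p\times U(N-p)$. For $\lambda\in{\mathbb C}^p$ define a state
$\Psi(\lambda,\theta)$ of the gauge theory by
\begin{equation}\label{Psi}
\langle\Psi(\lambda,\theta),f\rangle=\langle\theta,f_\lambda\rangle,\qquad
f_\lambda={\cal N}e^{-|\lambda|^2/2-\lambda\cdot x}\hat f(\bar\lambda+x,S,Y),\qquad
{\cal N}^{-2}=\prod_{k=N-p}^{N-1}k!\, .
\end{equation}
Here $f_\lambda$ is regarded as a power series in $x$ and $S$. If $\theta=\phi(Y)$ is a combination
of Gauss graphs, this is the coherent state of \cite{BW},
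\begin{equation}\label{coh}
\Psi(\lambda,\phi)={\cal N}e^{-|\lambda|^2/2}{\cal J}(\lambda,0)
\int dU\,e^{\sum_i\lambda_i(U^\dagger ZU)_{ii}}\,\phi(U^\dagger YU)\, .
\end{equation}
We put $\lambda=\sqrt\Lambda\,\zeta$, where $\zeta$ has distinct entries, and treat two limits together:
\begin{itemize}
\item[(I)] $p=N$ is fixed and $\Lambda\to\infty$. There is no sea.
\item[(II)] $p$ is fixed, $\Lambda=N\to\infty$ and all $|\zeta_i|>1$. Giant $i$ has momentum close to
$N(|\zeta_i|^2-1)$.
\end{itemize}
All estimates are uniform for $\zeta$ in compact subsets of these regions.

\head{Upper Bound on the Norm}
If $\theta$ has degree at most 2 in $x$ and $O(\log N)$ in $S$, then
\begin{equation}\label{bound}
\|\Psi(\lambda,\theta)\|\le C\|\theta\|\, ,
\end{equation}
with $C$ independent of $\Lambda$. This lets us estimate errors in the free Fock space of $x,S,Y$.

To prove it, bring $Z$ by a unitary transformation to block upper triangular form, with diagonal blocks
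$z_1,\dots,z_p,S$ and remaining entries $\tau$. The partial Schur decomposition \cite{Fyo}, iterated $p$
times, states that for a unitarily invariant integrand
\begin{equation}\label{Schur}
\int d\mu(Z)\sum_{(z_1,\dots,z_p)}(\cdots)={\cal N}^2\int d\mu(z)\,d\mu(\tau)\,d\mu(S)\,|{\cal J}|^2(\cdots)\, ,
\end{equation}
where the sum is over ordered choices of $p$ eigenvalues. Apply it to $\int d\mu(Y)|f|^2$, restricted to
$|z-\bar\lambda|\le1$ and to the set $\Omega$ of $S$ with spectral radius below $\varrho\sqrt N$. Here
$1<\varrho<\min|\zeta_i|$, and $\Omega$ is omitted in (I). For large $\Lambda$ at most one ordered choice
qualifies for each $Z$. Since $f$ is holomorphic in $\tau$, the average of $|f|^2$ over $\tau$ is at
least its value at $\tau=0$. Thus
\begin{equation}\label{local}
\|f\|^2\ge\int_{|x|\le1}d\mu(x)\int_\Omega d\mu(S)\int d\mu(Y)\,|f_\lambda|^2\, .
\end{equation}
The domain is invariant under phase rotations of each $x_i$ and of $S$. So different monomials in $x$,
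and different degrees in $S$, contribute separately. Restricting to $|x|\le1$ changes the norm of a
monomial of degree at most 2 by a bounded factor.

Restricting to $\Omega$ is also harmless. The squared moduli of the eigenvalues of $S$ are distributed as
independent Gamma variables with shapes $1,\dots,N-p$ \cite{Kostlan}, so $\mu(\Omega^c)\le e^{-\epsilon N}$
for some $\epsilon>0$. A polynomial $P$ of degree $r$ in Gaussian variables obeys
$\|P\|_4\le3^{r/2}\|P\|_2$ \cite{Janson}. Hence
$\int_{\Omega^c}|P|^2d\mu\le3^re^{-\epsilon N/2}\|P\|^2\le\frac12\|P\|^2$ when $r=O(\log N)$. The part of
$f_\lambda$ that can pair with $\theta$ therefore has norm at most $C\|f\|$, which is (\ref{bound}).

\head{Normalization}
For a combination $\phi$ of Gauss graphs,
\begin{equation}\label{norm}
\|\Psi(\lambda,\phi)\|^2\to\Big\langle\phi,\prod_is_i^{m_i}\,\phi\Big\rangle,\qquad
s_i=1\ \text{ in (I)},\qquad s_i=1-|\zeta_i|^{-2}\ \text{ in (II)} .
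\end{equation}
Indeed, if $u$ is the upper left $p\times p$ block of $U$, then (\ref{coh}) gives
$$
\|\Psi\|^2={\cal N}^2e^{-|\lambda|^2}|{\cal J}(\lambda,0)|^2\int dU\,
e^{\Lambda\sum_{ij}\bar\zeta_i\zeta_j|u_{ij}|^2}\big\langle\phi(Y),\phi(u^\dagger Yu)\big\rangle\, .
$$
First replace the last factor by 1. The integral then has the character expansion
$\sum_R|\chi_R(\lambda)|^2/f_R$, with $f_R=\prod_i(R_i+N-i)!/(N-i)!$ \cite{BW}. By the Cauchy--Binet formula
the right hand side becomes
$$
e^{-|\lambda|^2}\det\Big[\sum_{k\ge N-p}\frac{(\bar\lambda_i\lambda_j)^k}{k!}\Big].
$$
This is the Gram determinant of $p$ widely separated oscillator coherent states, each with an exponentially
small part removed. It tends to 1.

Now restore the last factor, and use
$2{\rm Re}\,\bar\zeta_i\zeta_j=|\zeta_i|^2+|\zeta_j|^2-|\zeta_{ij}|^2$. In (I) the real part of the exponent is
$\Lambda\big(|\zeta|^2-\frac12\sum|\zeta_{ij}|^2|u_{ij}|^2\big)$. In (II) the block $u$ has density proportional to
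$\det(1-uu^\dagger)^{N-2p}$, and Hadamard's inequality gives
$$
{\rm Re}\sum_{i,j}\bar\zeta_i\zeta_j|u_{ij}|^2+\log\det(1-uu^\dagger)\le
\frac12\sum_i\Big[\psi_i\big((uu^\dagger)_{ii}\big)+\psi_i\big((u^\dagger u)_{ii}\big)\Big]
-\frac12\sum_{i,j}|\zeta_{ij}|^2|u_{ij}|^2 ,
$$
where $\psi_i(s)=|\zeta_i|^2s+\log(1-s)$. Equality holds for diagonal $u$. In both limits the maximum is
attained only at diagonal $u$ with $|u_{ii}|^2=s_i$. It is nondegenerate apart from the phases, on which the
integrand does not depend. The imaginary part of the exponent is quadratic in the off diagonal entries.
Laplace's method then evaluates the last factor at this maximum, which gives (\ref{norm}).

\section{Strings between $p$ giants}\label{sec:p}

Fix a graph $G$ and a time $T$. Let the giants move as open spring theory prescribes,
$$
\zeta(t)=e^{-itL}\zeta(0),\qquad 0\le t\le T\, ,
$$
with conserved energy $\Lambda E_0$, where $E_0=\bar\zeta\cdot L\zeta=\sum n_{ij}|\zeta_{ij}|^2$. We assume:
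\begin{itemize}
\item[(a)] The $\zeta_i(t)$ remain distinct.
\item[(b)] If another graph with $m$ edges has Laplacian $L'\ne L$, then $\bar\zeta(t)\cdot(L'-L)\zeta(t)$ is not
identically zero.
\end{itemize}
In limit (II) we also assume:
\begin{itemize}
\item[(c)] $|\zeta_i(t)|>1+\sqrt{E_0/2}$ for all $i$ and $t$.
\item[(d)] If $i\ne j$ and $n_{ij}n_{ji}>0$, then $|\zeta_{ij}(t)|$ is not identically equal to $2\sin\pi r$ with
$r$ rational.
\end{itemize}
Conditions (a), (b) and (d) exclude only a set of initial data of measure zero. Condition (c) keeps the energy
below that needed to attach a string to the sea.

\head{The Effective Hamiltonian}
In limit (II), associate to each path $i\to j\to l$ of two edges the quantities
$$
w=\tfrac12(\zeta_i+\zeta_l),\qquad v=w-\zeta_j\, .
$$
We have $E_0\ge|\zeta_{ij}|^2+|\zeta_{jl}|^2=2|v|^2+\frac12|\zeta_{il}|^2$ and
$|w|^2=\frac12(|\zeta_i|^2+|\zeta_l|^2)-\frac14|\zeta_{il}|^2$. So (c) implies $|w|>1+|v|$. Let $g$ be the smallest
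root, necessarily positive, of the first equation below, and define $q$ by the second:
\begin{equation}\label{gq}
|v|^2g^2-\big(|w|^2-1-|v|^2\big)g+1=0,\qquad q=\frac{wg}{1+g}\, .
\end{equation}
Define an operator on ${\cal E}_G$ by
\begin{equation}\label{Sigma}
\Sigma(\zeta)={\sum_{i,j,k,l}}'\ \frac{2vq}{\zeta_j(\zeta_k-q)}\;Y_{ik}Y_{kl}\cY_{ij}\cY_{jl}\, .
\end{equation}
The prime restricts the sum to $k=j$ or $\{j,k\}=\{i,l\}$. In limit (I) put $\Sigma=0$.

Our claim is the following. Assume the conditions above, and let $\phi(t)\in{\cal E}_G$ solve
\begin{equation}\label{eff}
i\dot\phi=\big(W+\Sigma(\zeta(t))\big)\phi\, .
\end{equation}
Then, in either limit,
\begin{equation}\label{main}
\sup_{0\le t\le T}\big\|e^{-itD}\Psi(\lambda(0),\phi(0))-\Psi(\lambda(t),\phi(t))\big\|\to0\, .
\end{equation}
By (\ref{norm}) the states themselves have a nonzero limiting norm. Since (\ref{main}) fixes their phase at
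times of order one, it fixes energies to $o(1)$. The rest of this section proves it.

\head{The Moving Frame}
Let $F(t)=(e^{-itD}f)_{\lambda(t)}$. Differentiating (\ref{Psi}) and using (\ref{radial}) gives
$i\dot F=K^\dagger F$, where
$$
K^\dagger=(D_\parallel+V)\big|_{z=\bar\lambda+x,\ \partial_z=\lambda+\partial_x}
-\Lambda E_0-x\cdot L\lambda-\bar\lambda\cdot L\partial_x\, .
$$
The coefficients of $V$ are expanded in powers of $x$ and $S$. In $V^\dagger$ these become derivatives, so $K$
maps polynomials to polynomials and raises each degree by at most one. For any polynomial $\theta(t)$,
$$
\frac{d}{dt}\langle\theta,F\rangle=\big\langle i(K-i\partial_t)\theta,F\big\rangle .
$$
Integrating, and using (\ref{bound}) for arbitrary $f$, we find
\begin{equation}\label{Duhamel}
\big\|e^{-itD}\Psi(\lambda(0),\theta(0))-\Psi(\lambda(t),\theta(t))\big\|
\le C\int_0^T\big\|(K-i\partial_t)\theta\big\|\,dt\, ,
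\end{equation}
as long as $K\theta$ and $\theta$ have the degrees allowed in (\ref{bound}). It is therefore enough to find
$\theta=\phi+\xi_1+\xi_2+\xi_3$, with each $\xi$ tending to zero, that makes the right hand side arbitrarily
small.

\head{The Size of the Terms}
Regard $\theta$ as a tensor with a row index and a column index for each $Y$. Let $S$ act on a sea index by
matrix multiplication. On entries $\theta_b$ of degree at most $r$ in $S$, with
$\partial_{ab}=\partial/\partial S_{ab}$,
\begin{equation}\label{Sbound}
\sum_a\Big\|\sum_bS_{ab}\theta_b\Big\|^2=(N-p)\|\theta\|^2
+\sum_{a,b,c}\langle\partial_{ac}\theta_b,\partial_{ab}\theta_c\rangle\le(N+r)\|\theta\|^2\, .
\end{equation}
The same holds for the transpose of $S$. From now on all degrees in $S$ are $O(\log N)$ and all degrees in $x$
are at most 2. Then $S$ and its adjoint have norm at most $\sqrt N(1+o(1))$, and the series for
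$(z_i-S)^{-1}$ converge in norm.

The coefficients in (\ref{V}) are homogeneous of degree zero, and no denominator has two sea indices. They are
therefore operators of norm $O(1)$. The exchange term permutes indices, so it has norm $O(1)$. The path term
contracts one pair of indices and creates another contracted pair. At most one of these pairs is in the sea, so
it has norm $O(\sqrt N)$.

Let $h$ be $D_\parallel$ with $z=\bar\lambda$ and $\partial_z=\lambda$. It is a sum, over the $m$ fields $Y$, of the
non-negative operators $(Z_{\rm row}-Z_{\rm col})(Z_{\rm row}-Z_{\rm col})^\dagger$, where $Z=\bar\lambda\oplus S$
acts on the row or column index of that field. The terms of $D_\parallel$ that contain $x$ or $\partial_x$ are
$O(\sqrt\Lambda)$. Thus
\begin{equation}\label{split}
K=h-\Lambda E_0+B,\qquad \|h\|=O(\Lambda),\qquad\|B\|=O(\sqrt\Lambda)\, .
\end{equation}
The time derivatives of $h$ and $B$ obey the same bounds.

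In limit (II), let ${\cal L}$ be the span of the states in which some $Y$ has exactly one index in the sea. We
call these long string states. Every term of $K$ except $V^\dagger$ preserves ${\cal L}$. By $U(N-p)$ invariance a
state in ${\cal L}$ has at least two such fields. By (\ref{Sbound}) each contributes at least
$N(\min|\zeta_i|-1-o(1))^2$ to $h$. So (c) gives constants $\epsilon,M>0$ with
$$
\epsilon N\le h-NE_0\le MN\qquad\text{on }{\cal L}.
$$
We can therefore invert $h-NE_0$ on ${\cal L}$, up to an error $O(N^{-2})$, using
\begin{equation}\label{R}
{\cal R}=\frac1{MN}\sum_{k=0}^{k_0}\Big(1-\frac{h-NE_0}{MN}\Big)^k,\qquad k_0=O(\log N)\, .
\end{equation}
The $k$th power has norm at most $(1-\epsilon/M)^k$ and raises the degree in $S$ by at most $k$. Both ${\cal R}$ and
its time derivative have norm $O(1/N)$.

\head{Long Strings}
On $\phi\in{\cal E}_G$ the terms of $K$ other than $V^\dagger$ combine to $x\cdot L\partial_x$, which gives zero. By
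the discussion leading to (\ref{W}),
\begin{equation}\label{Kphi}
K\phi=W\phi+\rho_0+\sqrt N\sum_{i,j,l}\frac{2v}{\zeta_j}\,|0;il\rangle\,\cY_{ij}\cY_{jl}\phi\, ,\qquad
|r;il\rangle=N^{-(r+1)/2}(YS^rY)_{il}\, .
\end{equation}
Here $\rho_0$ is a combination of graphs with $L'\ne L$, with smooth coefficients that do not depend on $\Lambda$.
The internal indices of $|r;il\rangle$ run over the sea. In limit (I) the last term is absent; we take
$\xi_1=\xi_2=0$ and go to the final step of the proof.

In limit (II), let $\xi_1$ be $-{\cal R}$ applied to the last term of (\ref{Kphi}). Then $\xi_1$ and $\dot\xi_1$ are
$O(N^{-1/2})$. Adding $\xi_1$ to $\phi$ cancels that term and leaves $B\xi_1=O(1)$. Let $\xi_2$ be $-{\cal R}$ applied
to the component of $B\xi_1$ in ${\cal L}$. Then $\xi_2$ and $\dot\xi_2$ are $O(1/N)$. Adding $\xi_2$ cancels that
component and leaves $O(N^{-1/2})$. What remains is the component of $V^\dagger\xi_1$ orthogonal to ${\cal L}$, which
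we now compute.

For fixed $r$ the vectors $|r;il\rangle$ are orthonormal as $N\to\infty$. Contracting a derivative $\partial_S$ with
one end of $S^r$ gives $\sum_{s=0}^{r-1}\Tr(S^s)\,S^{r-1-s}$. The term $s=0$ has a factor $N-p$. The others are
smaller in norm by $O(1/N)$, since $\|\Tr S^s\|=O(N^{s/2})$. At leading order $S$ and $\partial_S$ therefore act as
$\sqrt NA^\dagger$ and $\sqrt NA$, where $A|r\rangle=|r-1\rangle$ and $A|0\rangle=0$. On the term $(i,j,l)$ of
(\ref{Kphi}), the operator $(h-NE_0)/N$ becomes
$$
\sum_{k=i,l}(\bar\zeta_k-A^\dagger)(\zeta_k-A)-|\zeta_{ij}|^2-|\zeta_{jl}|^2=2{\cal M},\qquad
{\cal M}=(\bar w-A^\dagger)(w-A)-|v|^2 ,
$$
where the sum has two terms even if $i=l$. This replacement is valid for each fixed $k$ in (\ref{R}). The series
is dominated by a geometric series, uniformly in $N$ and $t$, so it is valid for the sum.

We need ${\cal M}^{-1}|0\rangle$. For a vector $g\sum_rq^r|r\rangle$, the components with $r\ge1$ and with $r=0$ require
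\begin{equation}\label{rec}
\bar wq^2-(1+|w|^2-|v|^2)q+w=0,\qquad g\big(|w|^2-|v|^2-\bar wq\big)=1\, .
\end{equation}
The solution with $|q|<1$ is (\ref{gq}). Hence
\begin{equation}\label{xi}
\sqrt N\xi_1\to-\sum_{i,j,l}\frac{vg}{\zeta_j}\sum_{r\ge0}q^r|r;il\rangle\,\cY_{ij}\cY_{jl}\phi\, .
\end{equation}
This means that the norm of the difference vanishes if we cut off the sum over $r$, take $N\to\infty$, and then
remove the cutoff. Since $V^\dagger/\sqrt N$ is bounded, we may apply it to (\ref{xi}) term by term.

Only the parts of $V^\dagger$ with norm of order $\sqrt N$ contribute. To leave ${\cal L}$ they must remove both
fields $Y$ of the long string. There are two ways to do this.

The first is the path term with $b$ in the sea and $c=k$ a giant. It replaces $|r;il\rangle$ by
$$
\sqrt N\,Y_{ik}Y_{kl}\,\Big\langle0\Big|\frac{2(w-A)}{A-\zeta_k}\Big|r\Big\rangle .
$$
On (\ref{xi}) we can set $A=q$. Using $g(w-q)=q$, the total coefficient of $Y_{ik}Y_{kl}\cY_{ij}\cY_{jl}\phi$ is
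$$
-\frac{vg}{\zeta_j}\cdot\frac{2(w-q)}{q-\zeta_k}=\frac{2vq}{\zeta_j(\zeta_k-q)}\, .
$$
The terms that preserve $L$ add up to $\Sigma\phi$. The others have the same form as $\rho_0$.

The second requires $l=i$. It is the path term with $b=i$ and with $a,c,d$ in the sea, and it joins the two ends of
the string. At leading order $z_a$ and $z_d$ act as $\sqrt NA$. Powers of $z_c$ split the trace and are suppressed
by $1/N$. The result is a sum over $i\ne j$ and $J\ge0$ of closed string states
\begin{equation}\label{closed}
N^{-(J+2)/2}\,\Tr(Y^2S^J)\ \cY_{ij}\cY_{ji}\phi\, ,
\end{equation}
with smooth coefficients that are $O(|q|^J)$. The trace runs over the sea.

\head{Removing the Remaining Terms}
Equation (\ref{eff}) cancels $W\phi+\Sigma\phi$ against $-i\dot\phi$. Choose $\eta>0$, and drop the terms of
(\ref{closed}) with large $J$ at the cost of an error of norm at most $\eta$. On single traces with two fields $Y$
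and $J$ fields $S$, the planar dilatation operator has eigenvalues $8N\sin^2(\pi k/(J+1))$ with $k$ an integer
\cite{Beisert}. The nonplanar corrections are $O(1)$ at fixed $J$. Expand (\ref{closed}) in these planar
eigenvectors. In either limit we now have
$$
(K-i\partial_t)(\phi+\xi_1+\xi_2)=\sum_s\gamma_s(t)\,u_s+O(\eta)+o(1)\, .
$$
The sum is finite, the $\gamma_s$ are smooth and independent of $\Lambda$, and the $u_s$ are time independent vectors
of bounded norm. They obey
$$
(h-\Lambda E_0)u_s=\Lambda\delta_s(t)u_s+O(1)\, ,
$$
where $\delta_s=\bar\zeta\cdot(L'-L)\zeta$ for a graph and $\delta_s=8\sin^2(\pi k/(J+1))-2|\zeta_{ij}|^2$ for a closed
string.

Each $\delta_s$ is real analytic, and by (a), (b) and (d) it is not identically zero. So it has finitely many zeros in
$[0,T]$. Choose a smooth function $0\le\beta(t)\le1$ that vanishes near all these zeros, with
$\int_0^T(1-\beta)\|\sum_s\gamma_su_s\|dt\le\eta$. Put
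$$
\xi_3=-\beta\sum_s\frac{\gamma_su_s}{\Lambda\delta_s}\, .
$$
By (\ref{split}), $(K-i\partial_t)\xi_3=-\beta\sum_s\gamma_su_s+o(1)$. The right hand side of (\ref{Duhamel}) is therefore
$O(\eta)+o(1)$. By (\ref{bound}) the states $\Psi(\lambda,\xi_1+\xi_2+\xi_3)$ tend to zero. Since $\eta$ is arbitrary,
(\ref{main}) follows.

\section{Strings between 2 giants}\label{sec:2}

We now read off the spectrum in limit (II). We first treat any periodic motion, and then specialize to two giants.

\head{Quantization of Periodic Motion}
If $G$ has no loops, ${\cal E}_G$ is one dimensional and $\Sigma$ is a number $\sigma(\zeta)$. The first equation of
(\ref{rec}) can be written as $(1-\bar\zeta_jq)(w-q)=\bar vq(\zeta_j-q)$. Together with $g(w-q)=q$, this turns
(\ref{Sigma}) into
\begin{equation}\label{sigma}
\sigma=\sum_{i,j,l}\frac{2n_{ij}n_{jl}}{|\zeta_j|^2-1}\Big(\frac v{\zeta_j}-|v|^2g\Big).
\end{equation}
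This formula has an independent check. The equation of motion gives
$\sum_{i,l}2n_{ij}n_{jl}v=-i\nu_j\dot\zeta_j$, and $g$ is real. So
$$
2\,{\rm Im}\,\sigma=-\frac d{dt}\sum_j\nu_j\log\big(1-|\zeta_j|^{-2}\big)\, .
$$
This is exactly what is needed for (\ref{eff}) to conserve the norm (\ref{norm}), which was computed by a different
method.

Suppose that $\zeta(t)$ has period $T$. The time average $\bar\sigma$ is then real, and (\ref{main}) says that
$\|(e^{-iTD}-e^{-iT(C_G+\bar\sigma)})\Psi\|\to0$. Expand $\Psi$ in exact eigenstates of $D$. By Chebyshev's inequality,
all but a vanishing part of its weight lies within any fixed distance of the values
\begin{equation}\label{comb}
E=\frac{2\pi}T\,k+C_G+\bar\sigma,\qquad k\in{\mathbb Z}\, .
\end{equation}

\head{The Anharmonic Spring}
Take $p=2$ and $n_{12}=n_{21}=\nu$, with no loops. Then $C_G=0$, and the motion is
$\zeta_{1,2}=\zeta_0\pm\rho e^{-4i\nu t}$. Conditions (a)--(d) hold if $0<(1+2\sqrt\nu)\rho<|\zeta_0|-1$ and $\rho$ is not
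the sine of a rational multiple of $\pi$. After half a period the giants are exchanged, and (\ref{coh}) changes sign.
Applying the argument above to the half period gives
\begin{equation}\label{two}
E=4\nu(2k+1)+\bar\sigma(\rho)\, .
\end{equation}
The spacing $8\nu$ is that of \cite{Spring}.

To expand $\bar\sigma$, put $\ell=|\zeta_0|^2-1$. The path $1\to2\to1$ has $w=\zeta_1$ and $v=2\rho e^{-4i\nu t}$. From
(\ref{gq}), $g=\kappa^{-1}+|v|^2\kappa^{-3}+O(\rho^4)$ with $\kappa=|w|^2-1-|v|^2$. The time averages are
$$
\overline{\frac{2v}{\zeta_2(|\zeta_2|^2-1)}}=\frac{4\rho^2}{\ell^2}+\frac{4(2\ell+3)\rho^4}{\ell^4}+O(\rho^6),\qquad
\overline{\frac{2|v|^2g}{|\zeta_2|^2-1}}=\frac{8\rho^2}{\ell^2}+\frac{16(2\ell+3)\rho^4}{\ell^4}+O(\rho^6).
$$
The path $2\to1\to2$ contributes equally, so
\begin{equation}\label{anh}
\bar\sigma=-8\nu^2\Big(\frac{\rho^2}{\ell^2}+\frac{3(2\ell+3)\rho^4}{\ell^4}+O(\rho^6)\Big).
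\end{equation}
The spring carries about $2N\rho^2$ quanta. The first term is linear in this number, so it only shifts the frequency,
by a relative amount $-\nu/(N\ell^2)$. The second is quadratic and cannot be absorbed in the frequency. At finite
amplitude the spring is anharmonic, by an amount of the same order in $N$ as its level spacing.

\section{Strings between $N$ giants}\label{sec:N}

In limit (I) the wave packets are complete enough to give almost the whole spectrum. Fix $N$ and $m$, and let
${\cal H}_n$ be the space of operators of degree $n$ in $Z$.

\head{The Corrected Spring Model}
On polynomials in $z_1,\dots,z_N$ with values in the span of the Gauss graphs, define
$$
H=z\cdot L\partial_z+W\, .
$$
By (\ref{W}) its eigenvalues are (\ref{levels}), with $k_a$ quanta of $z$ and $l_a$ loops in normal mode $a$. Let $P$
project onto the polynomials that are antisymmetric under simultaneous permutations of the $z_i$ and the vertices. It
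commutes with $H$. Let ${\cal K}_n$ be the part of its image that has degree $n+N(N-1)/2$ in $z$. The dimension $d_n$ of
${\cal K}_n$ is of order $n^{N-1}$. The map
$$
R:{\cal H}_n\to{\cal K}_n,\qquad Rf={\cal N}\hat f/\sqrt{N!}
$$
is injective, because diagonalizable matrices are dense. It has $\|R\|\le1$, by (\ref{Schur}) and the step of setting
$\tau=0$ used for (\ref{local}). We will show that, as $n\to\infty$ with $t$ fixed,
\begin{equation}\label{HS}
\Tr_{{\cal K}_n}\big(1-RR^\dagger\big)=o(d_n),\qquad
\big\|e^{-itD}R^\dagger-R^\dagger e^{-itH}\big\|_{\rm HS}^2=o(d_n)\, ,
\end{equation}
where the Hilbert--Schmidt norm is taken on ${\cal K}_n$. The first statement implies $\dim{\cal H}_n/d_n\to1$. So $R$ is
asymptotically unitary, and it carries the full dilatation operator into $H$.

\head{Connection to Wave Packets}
Put $|\lambda,\phi\rangle=e^{-|\lambda|^2/2+\lambda\cdot z}\phi$, and extend $R^\dagger$ by zero on the kernel of $P$. Then
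$R^\dagger|\lambda,\phi\rangle=\Psi(\lambda,\phi)/\sqrt{N!}$. For $\phi\in{\cal E}_G$ we also have
$e^{-itH}|\lambda,\phi\rangle=|e^{-itL}\lambda,e^{-itW}\phi\rangle$.

Let $X$ be either $P-RR^\dagger$ or $A_t^\dagger A_t$, where $A_t=e^{-itD}R^\dagger-R^\dagger e^{-itH}$. In both cases
$0\le X\le4$. For every graph $\phi$ and almost every $\zeta$, the expectation of $X$ in $|\sqrt n\zeta,\phi\rangle$ tends to
zero. In the second case this is (\ref{main}). In the first it follows from (\ref{norm}), because permuted packets become
orthogonal and so the expectation of $P$ tends to $\|\phi\|^2/N!$.

Let $X_k$ be the trace of $X$ over polynomials of degree $k$. The operator
$\pi^{-N}\int_{n\le|\lambda|^2\le3n}d^{2N}\lambda\,|\lambda\rangle\langle\lambda|$ acts on degree $k$ as the probability that
a Gamma variable of shape $k+N$ lies in $[n,3n]$. For large $n$ this exceeds $1/2$ when $3n/2\le k\le5n/2$. Dominated
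convergence in $\zeta$ gives
$$
\sum_{3n/2\le k\le5n/2}X_k=o(n^N)\, .
$$
Now $R$ intertwines $\Tr Z$ with $\sum_iz_i$, and $\Tr\partial_Z$ with $\sum_i\partial_{z_i}$. These operators commute with $D$
and $H$ respectively. So $X$ commutes with the center of mass oscillator, and $X_k$ is nondecreasing in $k$. Hence
$X_{n+N(N-1)/2}=o(n^{N-1})$, which is (\ref{HS}).

\head{Anomalous Dimensions}
Let $u_\alpha$ and $u'_\beta$ be orthonormal eigenbases of $D$ on ${\cal H}_n$ and of $H$ on ${\cal K}_n$, with eigenvalues
$E_\alpha$ and $E'_\beta$. The matrix $p_{\alpha\beta}=|\langle u_\alpha,R^\dagger u'_\beta\rangle|^2$ has row and column sums at
most 1, and by (\ref{HS}) its entries add up to $d_n-o(d_n)$. The second statement of (\ref{HS}) reads
$$
\sum_{\alpha,\beta}p_{\alpha\beta}\big|e^{-itE_\alpha}-e^{-itE'_\beta}\big|^2=o(d_n)\, .
$$
Fix $\eta>0$ and average over $0\le t\le2/\eta$, using dominated convergence. The average of the last factor is at least 1
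when $|E_\alpha-E'_\beta|>\eta$. Such pairs therefore carry total weight $o(d_n)$, and we discard them. A non-negative matrix
with row and column sums at most 1 is a convex combination of partial permutation matrices. At least one of these has
$d_n-o(d_n)$ nonzero entries.

Thus, for every $\eta>0$, the eigenvalues of $D$ can be matched one to one with those of $H$ on ${\cal K}_n$ to within $\eta$,
apart from a vanishing fraction. This is the precise meaning of (\ref{levels}). For graphs with incommensurate frequencies
the levels become dense, and (\ref{HS}) says more than this matching does, since it also identifies the eigenvectors.

The multiplicities are fixed by $P$. Each graph without its loops is counted once up to relabeling of the vertices, and we
keep the oscillator states that transform with the sign of the permutation under its automorphisms. For two giants this
keeps the states with an odd number of relative quanta, which doubles the spacing as in \cite{Spring}. For a graph with no
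automorphisms it removes nothing. For the directed triangle with $N=m=3$, the frequencies are $0,3,3$ and $C_G=0$. Its
automorphisms are even permutations, and both even and odd multiples of 3 occur, each for a positive fraction of the states.
So the frequencies are not doubled for three giants.

The case $m=2$ is especially simple. The only graph with $L\ne0$ is $Y_{12}Y_{21}$, up to relabeling. Its wave functions are an
odd power $z_{12}^k$, times a power of $z_1+z_2$, times an antisymmetric polynomial in $z_3,\dots,z_N$. The nonzero levels are
$E=4k$ with $k$ odd, and the multiplicity of such a level is the coefficient of $x^{n+2N-3-k}$ in
$$
\frac1{1-x}\prod_{s=1}^{N-2}\frac1{1-x^s}\, .
$$
At every fixed $N\ge2$, almost all two impurity anomalous dimensions therefore approach zero or an odd multiple of
$g_{YM}^2/2\pi^2$ as $n\to\infty$.

To summarize, we have derived open spring theory from the untruncated one loop dilatation operator, to the accuracy needed to
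resolve its levels. At fixed $N$ and large charge the corrections are the quadratic operator (\ref{W}), and the system is still
a set of oscillators. At large $N$ with momenta of order $N$, virtual long strings add (\ref{Sigma}) and the oscillators become
anharmonic. We have not treated sphere giants, a number of strings that grows with $N$, or motion that violates the threshold
condition (c). In the last case a long string can be produced on shell. We expect the levels then to acquire widths of order
one, but our estimates do not establish this.

\begin{thebibliography}{99}
\bibitem{Mal} J.~M.~Maldacena, ``The large $N$ limit of superconformal field theories and supergravity,'' hep-th/9711200.
\bibitem{BBNS} V.~Balasubramanian, M.~Berkooz, A.~Naqvi and M.~J.~Strassler, ``Giant gravitons in conformal field theory,'' hep-th/0107119.
\bibitem{CJR} S.~Corley, A.~Jevicki and S.~Ramgoolam, ``Exact correlators of giant gravitons from dual ${\cal N}=4$ SYM theory,'' hep-th/0111222.
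\bibitem{Carlson} W.~Carlson, R.~de Mello Koch and H.~Lin, ``Nonplanar integrability,'' arXiv:1101.5404.
\bibitem{GGO} R.~de Mello Koch, M.~Dessein, D.~Giataganas and C.~Mathwin, ``Giant graviton oscillators,'' arXiv:1108.2761.
\bibitem{Coset} R.~de Mello Koch and S.~Ramgoolam, ``A double coset ansatz for integrability in AdS/CFT,'' arXiv:1204.2153.
\bibitem{Spring} R.~de Mello Koch, G.~Kemp and S.~Smith, ``From large $N$ nonplanar anomalous dimensions to open spring theory,'' arXiv:1111.1058.
\bibitem{Ber} D.~Berenstein, ``Giant gravitons: a collective coordinate approach,'' arXiv:1301.3519.
\bibitem{BW} D.~Berenstein and S.~Wang, ``BPS coherent states and localization,'' arXiv:2203.15820.
\bibitem{TwoLoop} R.~de Mello Koch, G.~Kemp, B.~A.~E.~Mohammed and S.~Smith, ``Nonplanar integrability at two loops,'' arXiv:1206.0813.
\bibitem{Graham} R.~de Mello Koch, S.~Graham and W.~Mabanga, ``Subleading corrections to the double coset ansatz preserve integrability,'' arXiv:1312.6230.
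\bibitem{Emergent} R.~de Mello Koch, J.-H.~Huang, M.~Kim and H.~J.~R.~Van Zyl, ``Emergent Yang-Mills theory,'' arXiv:2005.02731.
\bibitem{Suzuki} R.~Suzuki, ``Oscillating multiple giants,'' arXiv:2101.05310.
\bibitem{Ali} A.~M.~A.~Ali, R.~de Mello Koch, N.~H.~Tahiridimbisoa and A.~Larweh Mahu, ``Interacting double coset magnons,'' arXiv:1512.05019.
\bibitem{PRS} A.~Padellaro, S.~Ramgoolam and R.~Suzuki, ``Polynomial and eigenspace factorisations for the one-loop dilatation operator at finite $N$,'' arXiv:2610.10745.
\bibitem{HW} A.~Holguin and W.~W.~Weng, ``Orbit averaging coherent states: holographic three-point functions of AdS giant gravitons,'' arXiv:2211.03805.
\bibitem{Hepp} K.~Hepp, ``The classical limit for quantum mechanical correlation functions,'' Commun.\ Math.\ Phys.\ {\bf 35} (1974) 265.
\bibitem{BCV} D.~Berenstein, D.~H.~Correa and S.~E.~V\'azquez, ``A study of open strings ending on giant gravitons, spin chains and integrability,'' hep-th/0604123.
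\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher, ``The dilatation operator of conformal ${\cal N}=4$ super Yang-Mills theory,'' hep-th/0303060.
\bibitem{Fyo} Y.~V.~Fyodorov, ``On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles: combining partial Schur decomposition with supersymmetry,'' Commun.\ Math.\ Phys.\ {\bf 363} (2018) 579.
\bibitem{Kostlan} E.~Kostlan, ``On the spectra of Gaussian matrices,'' Linear Algebra Appl.\ {\bf 162--164} (1992) 385.
\bibitem{Janson} S.~Janson, {\it Gaussian Hilbert Spaces}, Cambridge University Press (1997), chapter 5.
\bibitem{Beisert} N.~Beisert, ``BMN operators and superconformal symmetry,'' hep-th/0211032.
\end{thebibliography}

\end{document}
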